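# The standard zeta function of a vector valued modular form, without doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein used the doubling method to show that the standard zeta function of a Hecke eigenform for the Weil representation continues meromorphically, and that it has a functional equation when the discriminant form is anisotropic of odd order. We give a short proof that stays on the upper half-plane. It consists of a formula for one Fourier coefficient, a point count modulo $p$, and one Rankin–Selberg unfolding. The proof also covers discriminant forms of even order and odd or small weights. It gives the functional equation in the form $Z^*(s)=Z^*(1-s)$ and corrects the explicit factor in the original statement.

## 1. The theorem

Let $(L,q)$ be a non-degenerate even lattice of even rank $r$ and signature $\sigma=b^+-b^-$. Put $V=L\otimes\mathbb Q$, $A=L'/L$, $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $e(z)=e^{2\pi iz}$. The Weil representation $\rho=\rho_L$ on $\mathbb C[A]$ is given by
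$$\rho(T)\mathfrak e_\mu=e(q(\mu))\mathfrak e_\mu,\qquad \rho(S)\mathfrak e_\mu=\frac{e(-\sigma/8)}{\sqrt{|A|}}\sum_{\nu\in A}e(-(\mu,\nu))\mathfrak e_\nu .$$
We call $A$ *anisotropic* if $q(\mu)\neq0$ in $\mathbb Q/\mathbb Z$ for all $\mu\ne0$. Equivalently, $L$ is *maximal*: it has no proper even overlattice.

Fix an integer $l\ge1$ with $2l\equiv\sigma\pmod 4$, and let $S_l(\rho)$ be the space of cusp forms of weight $l$. The action of $-1$ shows that $f_{-\mu}=f_\mu$ for $f\in S_l(\rho)$.

For $d\geq 1$ let $g_d=\operatorname{diag}(d,d^{-1})$ and $[d]\mathfrak e_\mu=\mathfrak e_{d\mu}$. For $\gamma,\gamma'\in\Gamma$ put
$$U(\gamma g_d\gamma')=\rho(\gamma')^{-1}[d]\,\rho(\gamma)^{-1}.$$
With the usual automorphy factor $j$, the Hecke operator $T\left(\begin{smallmatrix}d^2&0\\0&1\end{smallmatrix}\right)$ of Bruinier and Stein [BS, §5] is
$$T_df(\tau)=d^{\,l-2}\sum_{g\in\Gamma\backslash\Gamma g_d\Gamma}j(g,\tau)^{-l}\,U(g)f(g\tau).$$
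An *eigenform* is a non-zero $f\in S_l(\rho)$ with $T_df=\lambda_df$ for all $d\ge1$. Its standard zeta function is
$$Z(s,f)=\sum_{d\ge1}\lambda_dd^{-s}.$$

To complete $Z$ we need two invariants. Every quadratic space $W$ over $\mathbb F_p$, including $p=2$, is an orthogonal sum of hyperbolic planes, an anisotropic space of dimension at most $2$, and
$$\operatorname{rad}W=\{x\in W: q(x)=0,\ (x,W)=0\}.$$
We say that $W$ has *type* $(\partial,\epsilon)$ if its radical has dimension $\partial$ and its anisotropic part has dimension $1-\epsilon$.

Let $(\partial_p,\epsilon_p)$ be the type of $L/pL$. For $p\nmid|A|$ it is $(0,\chi(p))$, where $\chi$ is the primitive character attached to the square class of $(-1)^{r/2}\det L=(-1)^l|A|$. Put
$$\mathcal N_p(s)=\begin{cases}(1-\epsilon_pp^{-1-s})^{-1},&\partial_p=0,\\ 1,&\partial_p=1,\\ 1+\epsilon_pp^{-s},&\partial_p=2.\end{cases}$$
For anisotropic $A$ no other case occurs (see §4), and $\mathcal N(s)=\prod_p\mathcal N_p(s)$ is $L(s+1,\chi)$ up to finitely many Euler factors. Finally, put
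$$\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2),\qquad L_\infty(s)=(2\pi)^{-s}\,\Gamma(s+l-1)\,\Gamma_{\mathbb R}(s+\delta),$$
where $\delta=1$ for even $l$ and $\delta=0$ for odd $l$.

**Theorem.** *Let $f\in S_l(\rho)$ be an eigenform.*

1. *$Z(s,f)$ continues meromorphically to $\mathbb C$.*
2. *If $A$ is anisotropic, then*
$$Z^*(s)=|A|^{s/2}L_\infty(s)\,\zeta(2s)\,\mathcal N(s)\,Z(s+l-1,f)$$
*satisfies $Z^*(s)=Z^*(1-s)$.*

### Previous results

The problem was posed in [BS]. Stein's main theorem [St1, Theorem 6.6] gives part 1 for even $l\ge4$, and a functional equation if moreover $A$ is anisotropic of odd order. His proof uses the Weil representation of genus two, Garrett's coset decomposition, a pullback formula and a reproducing kernel. It then invokes the continuation and functional equation of a Siegel Eisenstein series of genus two, which are the subject of a separate paper [St2]. Müller [Mü] gave another proof of the pullback formula for holomorphic Eisenstein series.

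Integrating against a theta function times an Eisenstein series of half-integral weight is Shimura's idea [Sh]. Metzler [Me] applied it to vector valued forms, using a rank one summand of $L$. He obtained the continuation of Fourier coefficient series like our $D_h$ below, and functional equations linking several such series. For maximal lattices of odd level and $\mathrm O(A)$-invariant eigenforms he also obtained Euler products. The Fourier expansion of $T_d f$ for odd prime powers $d$ is in [St3].

The auxiliary lattice of §4 is suggested by Williams's work on Poincaré square series [Wi]. The invariant $\partial$ for pairs of maximal lattices is familiar from Murase and Sugano [MS].

### What is new

The proof rests on looking at a single *primitive* Fourier coefficient. There the whole Hecke series, bad primes included, factors by a short calculation (§3). For anisotropic $A$, primitivity also makes the auxiliary lattice maximal. Hence only one Eisenstein series occurs, and all local factors come from one count modulo $p$ (§4).

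We use no Siegel modular forms, newforms, relations among Hecke operators or results on symmetric square $L$-functions. Stein's pullback formula and integral representation are bypassed, not reproved. His hypotheses that $|A|$ be odd and that $l$ be even and at least $4$ are not needed.

The explicit factor printed in the arXiv version of [St1] is not correct. In §7 we deduce Stein's form of the equation with the correct factor and show that a correction is unavoidable.

## 2. Classical inputs

Besides the standard properties of $\Gamma(s)$, Dirichlet $L$-functions and unary theta series, we use four classical facts. We write $\mathbb E$ for the mean of a periodic function over a lattice or a coset of a lattice. We write $y=\operatorname{Im}\tau$.

**(W) The Weil representation** ([We]; see [BY, §2]). Let $\mathcal S$ be the span of the indicator functions of cosets of full lattices in $V$. Give it the $L^2$ product for the translation invariant volume with $\operatorname{vol}L=1$. Embed $\mathbb C[A]$ in $\mathcal S$ by $\mathfrak e_\mu\mapsto 1_{\mu+L}$. There is a unitary representation $\omega$ of $\mathrm{SL}_2(\mathbb Q)$ on $\mathcal S$ under which $\Gamma$ acts on $\mathbb C[A]$ by $\rho$, and
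$$\omega(g)^{-1}\phi(x)=t^{r/2}e(-\beta q(x))\,\phi(x/t)\qquad\text{for } g=\begin{pmatrix}t&t\beta\\0&t^{-1}\end{pmatrix},\ t>0 .$$

In the other three facts, $\Lambda$ is an even lattice of odd rank, and $\rho_\Lambda$ is its Weil representation of $\mathrm{Mp}_2(\mathbb Z)$.

**(S) Shintani's formula** ([Shi, Proposition 1.6]; see [Br, §1.1]). For $\gamma=\left(\left(\begin{smallmatrix}\alpha&*\\c&d\end{smallmatrix}\right),\sqrt{c\tau+d}\right)$ with $c>0$,
$$\langle\rho_\Lambda(\gamma)\mathfrak e_0,\mathfrak e_0\rangle=\frac{e(-\operatorname{sig}\Lambda/8)}{\sqrt{|\Lambda'/\Lambda|}}\;c^{\operatorname{rk}\Lambda/2}\;\mathbb E_{x\in\Lambda}\,e(\alpha q(x)/c).$$

**(E) Eisenstein series on the upper half-plane** (Selberg and Roelcke [Ro]; see [BK]). Let $2\kappa\equiv\operatorname{sig}\Lambda\pmod4$, and let $\widetilde\Gamma_\infty$ be the stabilizer of $\infty$ in $\mathrm{Mp}_2(\mathbb Z)$. The series
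$$E(\tau,w)=\sum_{\gamma\in\widetilde\Gamma_\infty\backslash \mathrm{Mp}_2(\mathbb Z)}(y^{w-\kappa/2}\mathfrak e_0)\big|_{\kappa,\rho_\Lambda}\gamma\qquad(\operatorname{Re}w>1)$$
continues meromorphically in $w$. It has polynomial growth as $y\to\infty$, locally uniformly in $w$ away from the poles. The constant term of its $\mathfrak e_0$-component has the form $y^{w-\kappa/2}+\varphi(w)y^{1-w-\kappa/2}$. If $\Lambda$ is maximal, then $\mathfrak e_0$ spans the $T$-fixed vectors, and the functional equation reads
$$E(\tau,w)=\varphi(w)E(\tau,1-w).$$

**(H) Hilbert reciprocity**, applied to the even Clifford algebra (see [La, Chapters V–VI]). Put $\eta_p=1$ or $-1$ according as the anisotropic kernel of $\Lambda\otimes\mathbb Q_p$ has dimension $1$ or $3$. Then $\prod_p\eta_p=1$ if $\operatorname{sig}\Lambda\equiv\pm1\pmod 8$, and $\prod_p\eta_p=-1$ otherwise.

## 3. Hecke operators at a primitive index

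An *index* is a pair $h=(\mu,m)$ with $\mu\in A$ and $0<m\in q(\mu)+\mathbb Z$. Write $f=\sum_h a(h)e(m\tau)\mathfrak e_\mu$, and put $nh=(n\mu,n^2m)$. Call $h$ *primitive* if it is not of the form $uk$ with $k$ an index and $u>1$ an integer. Since the denominators of the numbers $m$ are bounded, every index is a multiple of a primitive one.

Let $R_c(n)=\sum_{b\in(\mathbb Z/c)^\times}e(bn/c)$ be Ramanujan's sum, and define
$$D_h(s)=\sum_{n\ge1}a(nh)\,n^{1-l-s},\qquad G_h(s)=\sum_{c\ge1}c^{\,r/2-1-s}\;\mathbb E_{x\in\mu+L}R_c(q(x)-m).$$
The coefficients grow polynomially, so both series converge absolutely for large $\operatorname{Re}s$.

**Lemma 1.** *Let $f$ be an eigenform. For every primitive index $h$,*
$$a(h)\,Z(s+l-1,f)=G_h(s)\,D_h(s).\tag{1}$$
*Moreover, $a(h)\ne0$ for some primitive $h$.*

*Proof.* Let $P:\mathcal S\to\mathbb C[A]$ be the orthogonal projection. It takes the mean over each coset $\mu+L$, and it commutes with $\Gamma$. By (W),
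$$P\omega(g_d)^{-1}\mathfrak e_\mu=d^{r/2}P1_{d\mu+dL}=d^{-r/2}\mathfrak e_{d\mu}.$$
Hence $U(g)=d^{r/2}P\omega(g)^{-1}$ on $\mathbb C[A]$ for all $g\in\Gamma g_d\Gamma$.

The matrices $dg$, for $g\in\Gamma g_d\Gamma$, are the primitive integral matrices of determinant $d^2$. Their Hermite normal forms are
$$dg=\begin{pmatrix}cu^2&b\\0&cn^2\end{pmatrix},\qquad cun=d,\quad \gcd(u,n)=\gcd(b,c)=1,\quad b \bmod cn^2 .$$
In the notation of (W) we have $t=u/n$, $\beta=b/(cu^2)$ and $g\tau=t^2(\tau+\beta)$. So $g$ contributes
$$d^{\,l-2+r/2}\;t^{\,l+r/2}\;\mathbb E_{x\in\mu+L}\;e\big(\beta(m-q(x))\big)\,a\Big(\frac{nx}{u}+L,\frac{n^2m}{u^2}\Big)$$
to the coefficient of $T_df$ at $h$. Here $a$ is zero on pairs that are not indices.

Suppose the term for some $x$ is non-zero. Then both $x$ and $nx/u$ lie in $L'$, and both $q(x)-m$ and $n^2(q(x)-m)/u^2$ are integers. Since $\gcd(u,n)=1$, the pair $k=(x/u+L,\,m/u^2)$ is an index, and $uk=h$. Therefore $u=1$.

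For $u=1$ the contribution is
$$c^{\,l-2+r/2}\,n^{-2}\,a(nh)\;\mathbb E_{x\in\mu+L}\,e\big(b(m-q(x))/c\big).$$
Summing over $b \bmod cn^2$ and over $cn=d$ gives
$$\lambda_d\,a(h)=\sum_{cn=d}c^{\,l-2+r/2}\,a(nh)\;\mathbb E_{x\in\mu+L}R_c(q(x)-m).$$
This is (1), as an identity of formal Dirichlet series.

The first coefficient of $G_h$ is $1$. So if $a(h)=0$, then $D_h=0$, that is, $a(nh)=0$ for all $n$. As $f\ne0$, this cannot happen for every primitive $h$. $\square$

## 4. A count modulo $p$

Fix an index $h=(\mu,m)$ and a representative $\mu\in L'$. Adjoin to $V$ an orthogonal vector $v$ with $q(v)=-m$, and put
$$x_0=\mu+v,\qquad \Lambda=L+\mathbb Zx_0 .$$
This is an even lattice of rank $r+1$ and signature $\sigma-1$, with $|\Lambda'/\Lambda|=2m|A|$.

**Lemma 2.** *If $L$ is maximal and $h$ is primitive, then $\Lambda$ is maximal.*

*Proof.* An even overlattice of $\Lambda$ meets $V$ in $L$. It therefore equals $L+\mathbb Z(x+v/u)$ for some $x\in V$ and some integer $u\ge1$. Since it is even, $k=(x+L,m/u^2)$ is an index. Since it contains $x_0$, we have $uk=h$. Thus $u=1$, and the overlattice is $\Lambda$. $\square$

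We evaluate $G_h$ together with a companion series:
$$G_h(s)=\sum_{c\ge1}c^{\,r/2-1-s}\,\mathbb E_{x\in x_0+L}R_c(q(x)),\qquad H_h(s)=\sum_{c\ge1}c^{\,r/2-s}\,\mathbb E_{x\in\Lambda}R_c(q(x)).$$
By the Chinese remainder theorem these are Euler products. Their factors $G_p$ and $H_p$ are power series in $X=p^{-s}$. Recall that for $j\ge1$,
$$R_{p^j}(n)=p^j\,1_{p^j\mid n}-p^{j-1}\,1_{p^{j-1}\mid n}.\tag{2}$$

*Each $G_p$ is a polynomial.* Indeed, let $\alpha_j$ be the proportion of $x\in\mu+L$ with $p^j\mid q(x)-m$. By (2), the mean in the $j$-th term of $G_p$ is $p^j\alpha_j-p^{j-1}\alpha_{j-1}$. The quadric $q(x)=m$ is non-singular because $m\ne0$, so $p^j\alpha_j$ is eventually constant by Hensel's lemma.

Write $(\partial,\epsilon)$ and $(\partial',\epsilon')$ for the types of $\bar L=L/pL$ and $\bar\Lambda=\Lambda/p\Lambda$. Since $r$ is even, $\epsilon=0$ exactly when $\partial$ is odd, and $\epsilon'=0$ exactly when $\partial'$ is even.

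**Lemma 3.** *Suppose neither $L$ nor $\Lambda$ has an even overlattice of index $p$. Then $\partial,\partial'\le2$. Put*
$$B_p(X)=1,\quad 1+\epsilon'X,\quad 1-X^2\qquad\text{for }\partial'=0,\ 1,\ 2\text{ respectively}.$$
*The leading coefficient of $B_p$ is the sign $\eta_p$ of* (H), *and*
$$G_p=\frac{B_p(X)}{\mathcal N_p(s)},\qquad H_p=\frac{1-X^2}{1-pX^2}\cdot\frac{B_p(pX)}{B_p(X)}.$$

*Proof.* **The radical.** For $x\in\Lambda$ with image $\bar x\in\bar\Lambda$,
$$0\ne\bar x\in\operatorname{rad}\bar\Lambda\quad\Longrightarrow\quad p\mid q(x),\quad p^2\nmid q(x),\tag{3}$$
since otherwise $\Lambda+\mathbb Zx/p$ would be even. Thus $q/p$ induces an anisotropic form on $\operatorname{rad}\bar\Lambda$, and $\partial'\le2$. The same argument gives $\partial\le2$.

By Hensel's lemma, the hyperbolic planes in a decomposition of $\bar\Lambda$ lift and split off from $\Lambda\otimes\mathbb Z_p$. The complement has rank $\partial'+1-\epsilon'$. It is anisotropic, because a primitive isotropic vector would reduce into the radical and contradict (3). This rank is $1$ when $B_p$ is $1$ or $1+X$, and it is $3$ when $B_p$ is $1-X$ or $1-X^2$. This proves the claim about $\eta_p$.

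**The terms $c=p$.** For a space $W$ of type $(\partial,\epsilon)$,
$$\sum_{x\in W}R_p(q(x))=\epsilon\,(p-1)\,p^{(\dim W+\partial)/2}.\tag{4}$$
Indeed, in $\sum_x e(bq(x)/p)$ with $p\nmid b$, each hyperbolic plane contributes a factor $p$ and the radical contributes $p^\partial$. The sum of $R_p\circ q$ over the anisotropic part is $p-p^{1-\epsilon}$. Multiplying gives (4).

The complement of $\bar L$ in $\bar\Lambda$ is the disjoint union of the $p-1$ non-zero multiples of $\bar x_0+\bar L$, and $R_p\circ q$ is invariant under scaling. So (4) gives
$$\sum_{x\in\bar x_0+\bar L}R_p(q(x))=\epsilon'p^{(r+1+\partial')/2}-\epsilon\,p^{(r+\partial)/2}.$$

**The terms $c=p^j$, $j\ge2$.** We split each mean according to the class $\bar x$.

- If $q(\bar x)\ne0$, the class contributes $0$ by (2).
- If $q(\bar x)=0$ and $\bar x\notin\operatorname{rad}\bar\Lambda$, choose $x'\in\Lambda$ with $p\nmid(x,x')$. For $x\in x_0+L$ we may take $x'\in L$, since $\Lambda=L+\mathbb Zx$ and $p\mid(x,x)$. Now $q(x+ip^{j-1}x')\equiv q(x)+ip^{j-1}(x,x')\pmod{p^j}$. Summing over $i \bmod p$ shows that the class contributes $0$.
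- If $0\ne\bar x\in\operatorname{rad}\bar\Lambda$, then $R_{p^j}(q(x))=-p\,1_{j=2}$ by (3).
- If $x=px'$ with $x'\in\Lambda$, which occurs only for $H_p$, then $R_{p^j}(q(x))=p^2R_{p^{j-2}}(q(x'))-p\,1_{j=2}$.

Each class has weight $p^{-r-1}$ in $H_p$ and weight $p^{-r}$ in $G_p$. Adding the contributions gives
$$H_p=1+\epsilon'(p-1)p^{(\partial'-1)/2}X-p^{\partial'}X^2+pX^2H_p,$$
$$G_p=1+\big(\epsilon'p^{(\partial'-1)/2}-\epsilon p^{\partial/2-1}\big)X-p^{-1}MX^2,$$
where $M=|\operatorname{rad}\bar\Lambda\cap(\bar x_0+\bar L)|$.

For $\partial'=0,1,2$, the first equation says that $(1-pX^2)H_p$ equals $1-X^2$, $(1-\epsilon'X)(1+\epsilon'pX)$, $1-p^2X^2$ respectively. This is the asserted formula for $H_p$.

**Comparing the types.** There are three possibilities for the hyperplane $\bar L\subset\bar\Lambda$.

- $\operatorname{rad}\bar\Lambda\not\subset\bar L$. Then $\bar\Lambda$ is the sum of $\bar L$ and a line in the radical. So $(\partial',\epsilon')=(\partial+1,\epsilon)$ and $M=p^\partial$.
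- $\operatorname{rad}\bar\Lambda=\operatorname{rad}\bar L$. Then $\partial'=\partial$ and $M=0$.
- $\operatorname{rad}\bar\Lambda\subsetneq\operatorname{rad}\bar L$. A vector $x$ in the difference lies in a hyperbolic plane $\Pi\subset\bar\Lambda$, and $\bar L=x^\perp=\mathbb F_px\oplus\Pi^\perp$. So $(\partial',\epsilon')=(\partial-1,\epsilon)$ and $M=0$.

Substituting in the equation for $G_p$ gives:

| $(\partial,\partial')$ | $G_p$ |
|---|---|
| $(0,0)$ | $1-\epsilon X/p$ |
| $(0,1)$ | $(1-\epsilon X/p)(1+\epsilon'X)$ |
| $(1,0)$ | $1$ |
| $(1,1)$ | $1+\epsilon'X$ |
| $(1,2)$ | $1-X^2$ |
| $(2,1)$ | $1$ |
| $(2,2)$ | $1-\epsilon X$ |

In every row $G_p=B_p/\mathcal N_p$. $\square$

## 5. One unfolding

**Lemma 4.** *For every $f\in S_l(\rho)$ and every index $h$, the series $D_h$ continues meromorphically to $\mathbb C$. If $\Lambda$ is maximal, then*
$$D_h(s)=(-1)^{(\sigma-2l)/4}\,\frac{m^{s-1}}{\sqrt{|A|}}\;\Psi(s)\,H_h(s)\,D_h(1-s),\tag{5}$$
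*where*
$$\Psi(s)=\frac{2^s\pi^{s+1/2}\,\Gamma(s-\frac12)\,\Gamma(\frac{l-s}2)}{\Gamma(\frac{s+l-1}2)\,\Gamma(\frac{s+l}2)\,\Gamma(\frac{s+1-l}2)}.$$

*Proof.* Put $\kappa=l-\frac12$, so that $2\kappa\equiv\operatorname{sig}\Lambda\pmod 4$. The lattice $K=\Lambda\cap\mathbb Qv$ is negative definite of rank one. Its theta function
$$\theta(\tau)=y^{1/2}\sum_{x\in K'}e(q(x)\bar\tau)\,\mathfrak e_{x+K}$$
has weight $-\frac12$ for $\rho_K$. So $f\otimes\theta$ has weight $\kappa$ for $\rho_{L\oplus K}$.

Apply the usual intertwiner from $\rho_{L\oplus K}$ to $\rho_\Lambda$ (see [Br, §5.2]). It sends $\mathfrak e_x$ to $\mathfrak e_{x+\Lambda}$ if $x\in\Lambda'$, and to $0$ otherwise. We obtain a function $F$ of weight $\kappa$ for $\rho_\Lambda$, which decays exponentially as $y\to\infty$. Its $\mathfrak e_0$-component is
$$F_0(\tau)=y^{1/2}\sum_{n\in\mathbb Z}f_{n\mu}(\tau)\,e(-mn^2\bar\tau),$$
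with constant term $2y^{1/2}\sum_{n\ge1}a(nh)e^{-4\pi mn^2y}$.

Put $2w=s+\frac12$. For large $\operatorname{Re}s$, unfolding gives
$$I(s):=\int_{\Gamma\backslash\mathbb H}\langle F(\tau),E(\tau,\bar w)\rangle\,y^{\kappa-2}\,d(\operatorname{Re}\tau)\,dy=\frac{2\,\Gamma(\frac{s+l-1}2)}{(4\pi m)^{(s+l-1)/2}}\,D_h(s).\tag{6}$$
By (E), the integral is meromorphic on $\mathbb C$. This proves the first claim.

To compute $\varphi$, group the terms of $E$ with $c>0$ according to $d \bmod c$. By (S) and unitarity,
$$\sum_{d\in(\mathbb Z/c)^\times}\langle\rho_\Lambda(\gamma)^{-1}\mathfrak e_0,\mathfrak e_0\rangle=\frac{e((\sigma-1)/8)}{\sqrt{2m|A|}}\;c^{(r+1)/2}\;\mathbb E_{x\in\Lambda}R_c(q(x)).$$
In the constant term this is multiplied by $c^{-2w}y^{w-\kappa/2}$ and by Cauchy's beta integral
$$\int_{\mathbb R}|\tau|^{\kappa-2w}\tau^{-\kappa}\,d(\operatorname{Re}\tau)=e(-\kappa/4)\,\frac{2\pi\,(2y)^{1-2w}\,\Gamma(2w-1)}{\Gamma(w+\frac\kappa2)\,\Gamma(w-\frac\kappa2)}.$$
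Summing over $c$ gives
$$\varphi(w)=\frac{(-1)^{(\sigma-2l)/4}}{\sqrt{m|A|}}\cdot\frac{2^{1-s}\pi\,\Gamma(s-\frac12)}{\Gamma(\frac{s+l}2)\,\Gamma(\frac{s+1-l}2)}\;H_h(s).$$

In particular, $\overline{\varphi(\bar w)}=\varphi(w)$. The substitution $w\mapsto1-w$ is $s\mapsto1-s$. So for maximal $\Lambda$, (E) gives $I(s)=\varphi(w)I(1-s)$. By (6), this is (5). $\square$

## 6. Proof of the theorem

By Lemma 1, choose a primitive index $h$ with $a(h)\neq0$.

**Part 1.** If $p$ divides neither $|A|$ nor $|\Lambda'/\Lambda|$, then Lemma 3 applies with $\partial=\partial'=0$ and gives $G_p=1-\chi(p)p^{-1-s}$. The finitely many remaining $G_p$ are polynomials in $p^{-s}$. So $G_h$ is $L(s+1,\chi)^{-1}$ times finitely many rational functions of the $p^{-s}$, and is therefore meromorphic. By Lemma 4, $D_h$ is meromorphic. By (1), so is $Z$.

**Part 2.** Now $L$ is maximal, and so is $\Lambda$ by Lemma 2. Hence Lemma 3 applies to every prime. Define the finite products
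$$B(s)=\prod_pB_p(p^{-s}),\qquad \Delta=\prod_pp^{\deg B_p}.$$
Then
$$G_h(s)=\frac{B(s)}{\mathcal N(s)},\qquad H_h(s)=\frac{\zeta(2s-1)}{\zeta(2s)}\cdot\frac{B(s-1)}{B(s)}.\tag{7}$$

Each $B_p$ satisfies $B_p(X)=\eta_pX^{\deg B_p}B_p(1/X)$. Since $\operatorname{sig}\Lambda=\sigma-1$, (H) gives $\prod_p\eta_p=(-1)^{\lfloor\sigma/4\rfloor}$. Therefore
$$B(s-1)=(-1)^{\lfloor\sigma/4\rfloor}\,\Delta^{1-s}\,B(1-s).\tag{8}$$

The functional equation of $\zeta$ gives
$$\Gamma(s-\tfrac12)\,\zeta(2s-1)=\pi^{2s-3/2}\,\Gamma(1-s)\,\zeta(2-2s).\tag{9}$$
The duplication and reflection formulas give
$$\frac{\Gamma(\frac{l-s}2)}{\Gamma(\frac{s+l-1}2)\Gamma(\frac{s+l}2)\Gamma(\frac{s+1-l}2)}=\frac{2^{2s-1}}{\pi}\cos\frac{\pi(s-l)}2\cdot\frac{\Gamma(l-s)}{\Gamma(s+l-1)},$$
$$2^s\pi^{s-1}\,\Gamma(1-s)\cos\frac{\pi(s-l)}2=(-1)^{\lfloor l/2\rfloor}\,\frac{\Gamma_{\mathbb R}(1-s+\delta)}{\Gamma_{\mathbb R}(s+\delta)}.$$
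Together these three identities say that
$$\Psi(s)\,\zeta(2s-1)=(-1)^{\lfloor l/2\rfloor}\,\frac{L_\infty(1-s)}{L_\infty(s)}\,\zeta(2-2s).\tag{10}$$

Put $Y(s)=L_\infty(s)\zeta(2s)B(s)D_h(s)$. By (1) and (7),
$$|A|^{s/2}\,Y(s)=a(h)\,Z^*(s).$$
This is not identically zero, since $\lambda_1=1$.

Insert (7), (8) and (10) into (5). The signs cancel, because $(\sigma-2l)/4+\lfloor l/2\rfloor=\lfloor\sigma/4\rfloor$. We obtain
$$Y(s)=|A|^{-1/2}\,(\Delta/m)^{1-s}\,Y(1-s).$$
Applying this equation twice gives $\Delta/m=|A|$. So $|A|^{s/2}Y(s)$ is invariant under $s\mapsto1-s$, and hence so is $Z^*$. $\blacksquare$

## 7. The equation in Stein's form

This section only translates the theorem. Let $l$ be even, and let $A$ be anisotropic of odd order. Put
$$\mathscr Z(z)=\frac{2^{-2z}}{z+l-1}\,Z(2z+2l-2,f),\qquad \Gamma_2(z)=\sqrt\pi\,\Gamma(z)\,\Gamma(z-\tfrac12).$$
A superscript $A$ means that the Euler factors at the primes dividing $|A|$ are omitted. Write $A_p$ for the $p$-part of $A$.

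**Corollary.** *We have*
$$\mathscr Z\big(z-\tfrac l2\big)=\xi(z)\prod_{p\mid|A|}C_p(z)\cdot\mathscr Z\big(\tfrac32-z-\tfrac l2\big),$$
*where*
$$\xi(z)=\frac{2^{5-4z}\pi^3}{|A|}\cdot\frac{\Gamma_2(2z-\frac32)}{\Gamma_2(z+\frac l2)\,\Gamma_2(z-\frac l2)}\cdot\frac{L^A(2z-2,\chi)\,\zeta^A(4z-3)}{L^A(2z,\chi)\,\zeta^A(4z-2)},$$
$$C_p(z)=\frac{1}{1-p^{3-4z}}\cdot\begin{cases}1-p^{2-4z},&|A_p|=p,\\ (1-\epsilon_pp^{1-2z})(1+\epsilon_pp^{3-2z}),&|A_p|=p^2.\end{cases}$$

*Proof.* For $p\mid|A|$, the maximal lattice $L\otimes\mathbb Z_p$ is the orthogonal sum of a unimodular lattice and an anisotropic unimodular lattice of rank $\partial_p$ scaled by $p$. So $|A_p|=p^{\partial_p}$, the even character $\chi$ has conductor $N_1=\prod_{\partial_p=1}p$, and $\chi(p)=-\epsilon_p$ when $\partial_p=2$. Thus
$$\mathcal N(s)=L(s+1,\chi)\prod_{\partial_p=2}(1+\epsilon_pp^{-1-s})(1+\epsilon_pp^{-s}).$$

Put $s=2z-1$. By the theorem, the quotient of the two values of $\mathscr Z$ is
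$$2^{1-2s}\,\frac{l-s}{s+l-1}\,|A|^{1/2-s}\,\frac{L_\infty(1-s)\,\zeta(2-2s)\,\mathcal N(1-s)}{L_\infty(s)\,\zeta(2s)\,\mathcal N(s)}.\tag{11}$$
Use (9) and the identities
$$\Gamma_{\mathbb R}(2-s)L(2-s,\chi)=N_1^{s-3/2}\,\Gamma_{\mathbb R}(s-1)L(s-1,\chi),$$
$$\frac{\Gamma_{\mathbb R}(s-1)}{\Gamma_{\mathbb R}(s+1)}=\frac{2\pi}{s-1},\qquad\frac{\Gamma(l+1-s)}{\Gamma(2-s)}=-\frac{\Gamma(s-1)}{\Gamma(s-l)}.$$
They turn (11) into
$$\frac{2\pi^{3/2}\,\Gamma(s-\frac12)\Gamma(s-1)}{|A|\,\Gamma(s+l)\Gamma(s-l)}\cdot\frac{L(s-1,\chi)\zeta(2s-1)}{L(s+1,\chi)\zeta(2s)}\prod_{\partial_p=2}\frac{(1+\epsilon_pp^{2-s})(1+\epsilon_pp^{1-s})}{(1+\epsilon_pp^{-1-s})(1+\epsilon_pp^{-s})}.$$
By duplication, the first fraction equals the product of the first two fractions in $\xi(z)$. Separating the Euler factors at $p\mid|A|$ from the rest gives the factors $C_p$. $\square$

The corollary is the functional equation of [St1, Theorem 6.6], with three corrections to the arXiv text.

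1. The factor $d^{l-2}$ in the definition of $T_d$ is dropped in the course of the argument there. This shifts the argument of $Z$ by $l-2$.
2. The normalizing factor $K(l,z)$ there contains $(-1)^{-z}/(z+1)$ in place of $1/(z+l-1)$, and $\xi$ carries an extra sign $(-1)^{l/2}$.
3. The local factors at $p\mid|A|$ are different. In particular, the printed factor is independent of $z$ when $|A_p|=p$.

The third difference is not a matter of normalization. If an equation of this shape, with total factor $\Xi(z)$, has a non-zero solution, then $\Xi(z)\Xi(\frac32-z)=1$. Our factor satisfies this, as (11) shows. Now take the root lattice $L=A_4$. Here $|A|=5$, and eigenforms exist because the dimension formula gives $\dim S_6(\rho)=1$. The product
$$\xi(z)\,\xi(\tfrac32-z)=\big(C_5(z)\,C_5(\tfrac32-z)\big)^{-1}$$
is not constant, so no constant can replace $C_5$. Since $Z\not\equiv0$, the factor in the corollary is the only possible one for $\mathscr Z$.

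## References

[Br] J. H. Bruinier, *Borcherds products on O(2,l) and Chern classes of Heegner divisors*, Lecture Notes in Math. 1780, Springer, 2002.

[BK] J. H. Bruinier and U. Kühn, Integrals of automorphic Green's functions associated to Heegner divisors, *Int. Math. Res. Not.* 2003, 1687–1729.

[BS] J. H. Bruinier and O. Stein, The Weil representation and Hecke operators for vector valued modular forms, *Math. Z.* 264 (2010), 249–270.

[BY] J. H. Bruinier and T. Yang, Faltings heights of CM cycles and derivatives of $L$-functions, *Invent. Math.* 177 (2009), 631–681.

[La] T. Y. Lam, *Introduction to quadratic forms over fields*, Grad. Stud. Math. 67, AMS, 2005.

[Me] I. Metzler, Symmetric square type $L$-series, arXiv:2504.00972.

[MS] A. Murase and T. Sugano, Shintani function and its application to automorphic $L$-functions for classical groups I, *Math. Ann.* 299 (1994), 17–56.

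[Mü] M. K.-H. Müller, The basis problem for modular forms for the Weil representation, arXiv:2407.01205.

[Ro] W. Roelcke, Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene II, *Math. Ann.* 168 (1967), 261–324.

[Sh] G. Shimura, On the holomorphy of certain Dirichlet series, *Proc. London Math. Soc.* (3) 31 (1975), 79–98.

[Shi] T. Shintani, On construction of holomorphic cusp forms of half integral weight, *Nagoya Math. J.* 58 (1975), 83–126.

[St1] O. Stein, On analytic properties of the standard zeta function attached to a vector valued modular form, arXiv:2108.06540.

[St2] O. Stein, Analytic properties of Eisenstein series and standard $L$-functions, *Nagoya Math. J.*, published online 2020.

[St3] O. Stein, The Fourier expansion of Hecke operators for vector-valued modular forms, *Funct. Approx. Comment. Math.* 52 (2015), 229–252.

[We] A. Weil, Sur certains groupes d'opérateurs unitaires, *Acta Math.* 111 (1964), 143–211.

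[Wi] B. Williams, Poincaré square series for the Weil representation, arXiv:1704.06758.
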